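\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\He}{He}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Non-autonomous Schr\"odinger equations\\
and the failure of unitarity of Bogoliubov's $S$-matrix}
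\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of unitary propagators when an interaction is switched on and
off, so that the form domain of the Hamiltonian changes. For the $(\phi^4)_2$ quantum
field we construct a non-negative, smooth, compactly supported switching function $g$
such that Bogoliubov's scattering operator $S(\lambda g)$ is uniquely determined but
has an infinite-dimensional kernel, for every $\lambda>0$. The evolution operator has
no self-adjoint extension. The vacuum loses probability, although this is invisible to
all orders of perturbation theory, and $S(\lambda g)$ tends strongly to zero as the
space cut-off is removed. Consequently unitarity, causality and first-order agreement
with the interaction (in the $L^1_tL^2_x$ norm) cannot hold together for all
non-negative test functions. The regularity threshold is exact: all non-negative time
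profiles from a Denjoy--Carleman class give unitary dynamics if and only if the class
is quasi-analytic. The same threshold holds for the quartic oscillator.
\end{abstract}

\noindent
{\bf AMS subject classification:} Primary 47D06, 81T08; Secondary 34G10, 35Q41, 26E10

\tableofcontents

\section{Introduction and formulation of the problem}

Our subject is the Cauchy problem
\begin{equation}\label{1.1}
i\frac{\partial}{\partial t}w(t)=H(t)w(t),\qquad w(s)=w_s\in\gH,
\end{equation}
where $\{H(t)\}_{t\in\bR}$ is a family of semibounded self-adjoint operators in a
Hilbert space $\gH$. One wants to know whether \eqref{1.1} is solved by a unitary
propagator.

Under suitable smoothness in $t$ this is so if $\dom(H(t))$ is constant, by Kato
\cite{Ka1}, or if the form domain is constant, by Kisy\'nski \cite{Ki}; see also
\cite{Ka2}. Following Howland \cite{How}, one may instead study the \emph{evolution
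operator}
\begin{equation}\label{1.2}
\widetilde K=-i\frac{\partial}{\partial t}+H(\cdot),\qquad
\dom(\widetilde K)=H^{1,2}(\bR,\gH)\cap\dom(H(\cdot))\subseteq L^2(\bR,\gH).
\end{equation}
Neidhardt and Zagrebnov \cite{NZ} develop this point of view systematically. They call
\eqref{1.1} well-posed if the evolution operator has dense cross-sections, identify
solutions with generator extensions, and obtain in this way a generalization of
Kisy\'nski's theorem. In their Hilbert space results the form domain is still constant.

This hypothesis fails in one of the basic operations of quantum theory, the
\emph{switching} of an interaction which is not dominated by the free Hamiltonian. The
standard example is the $(\phi^4)_2$ field,
\begin{equation}\label{1.3}
H(t)=H_0+\int_\bR g(t,x)\wick{\phi(0,x)^4}\,dx,\qquad 0\le g\in C_c^\infty(\bR^2).
\end{equation}
These operators are self-adjoint and uniformly semibounded, and they depend smoothly
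on $t$ on a common core. The interaction picture propagator across the support of $g$
is Bogoliubov's local scattering operator $S(g)$. Its unitarity is one of the
postulates of \cite{BS}. It holds order by order in causal perturbation theory
\cite{EG}, and it is built into the $C^*$-algebraic approach of \cite{BF}.

The non-perturbative problem has been approached by the abstract methods just
described. Dimock \cite{Dim} applied Kisy\'nski's theorem to time-dependent
coefficients in a setting where the interaction is never switched off. Existence and
unitarity of $S(g)$ for compactly supported $g$ are asserted by Wreszinski, Manzoni and
Bolina \cite{WMB}, who also rely on Kisy\'nski's theorem. Schlegelmilch \cite{Sch}
constructs local scattering operators for $P(\phi)_2$ by means of evolution semigroups.

We prove that for general $g$ the answer is \emph{negative}. There is a function
$0\le a\in C_c^\infty(\bR)$ with the following property. Let $g(t,x)=\lambda
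a(t)\chi(x)$, where $\lambda>0$ is arbitrary and $0\le\chi\in C_c^\infty(\bR)$ equals
one on some interval. Then every incoming state determines exactly one weak solution,
so that $S(g)$ is defined without ambiguity, and
\[
S(g)S(g)^*=I,\qquad \dim\ker S(g)=\infty,\qquad \|S(g)\Omega\|<1,
\]
where $\Omega$ is the vacuum. The operator \eqref{1.2} has deficiency indices
$(0,\infty)$. Moreover $S(g)\to0$ strongly as the space cut-off is removed. This is
Theorem \ref{main}. We neither use nor examine the arguments of \cite{WMB,Sch}, but the
theorem shows that no construction can give a unitary propagator solving the equation,
even weakly, for every $g$ in \eqref{1.3}.

The function $a$ can be taken from any non-quasi-analytic Denjoy--Carleman class, for
instance from any Gevrey class of order greater than one, and this is optimal (Theorem
\ref{sharp}). The defect cannot be repaired by defining $S(g)$ axiomatically:
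Bogoliubov's postulates, in the form stated in Theorem \ref{axioms}, are inconsistent
on the cone of non-negative test functions. Unitarity holds for a dense $G_\delta$ set
of switching functions and fails for a dense set (Theorem \ref{generic}). We do not
characterize all $g$ for which it holds.

The mechanism is a parametric resonance. As $t\uparrow0$ the coupling $a(t)$ oscillates
and tends to zero, and it drives a spatially constant classical solution $q(t)$ to
infinity. Large amplitudes can be driven by a very small coupling, and this is why $a$
can be smooth. The difficulty is that a quantum state has to follow $q$ through
infinitely many oscillations, while the fluctuations of \emph{every} momentum $k$ are
driven as well. In a suitable time variable the solution $q$ has frequency $1$, the
effective drive has frequency $2$, and the fluctuations have frequencies at least
$\sqrt3$. They therefore stay away from the first-order resonance and grow much more
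slowly than $q$. As a result a Gaussian approximation is accurate in norm up to the
blow-up time.

Several ingredients are borrowed. Non-continuable solutions of $\ddot q+a(t)q^3=0$,
with a positive continuous coefficient of unbounded variation, were found by Coffman
and Ullrich \cite{CU}. The explicit solution \eqref{4.4} of Hill's equation comes from
\cite{CDS}, and smooth non-negative oscillating coefficients were used for weakly
hyperbolic equations in \cite{CS}. The Gaussian approximation is Hepp's method
\cite{Hepp}; see \cite{AMZ} for its recent use in $P(\phi)_2$. The locality argument of
Section 2.3 goes back to Segal \cite{Seg} and Glimm and Jaffe \cite{GJ1}.

Section 2 introduces weak solutions. Section 3 derives sufficient conditions for
unitarity from Kato's theorem and an energy estimate. The coupling is constructed in
Section 4, and the main theorem is proved in Section 5. Section 6 contains the
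applications, including the quartic oscillator.

\section{Evolution equations in Fock space}

\subsection{Preliminaries}

Fix $m>0$ and put $\mu(k)=\sqrt{k^2+m^2}$. Let $\gH$ be the symmetric Fock space over
$L^2(\bR)$, with vacuum $\Omega$, number operator $N$ and free Hamiltonian
$H_0=d\Gamma(\mu)\ge mN$. Scalar products are antilinear in the first argument. The
free field $\phi(t,x)$ and its momentum $\pi=\partial_t\phi$ are normalized by
\[
[\phi(t,x),\pi(t,y)]=i\delta(x-y),\qquad
\|\phi(t,h)\Omega\|^2=\frac1{2\pi}\int\frac{|\hat h(k)|^2}{2\mu(k)}\,dk,
\]
where $\hat h(k)=\int e^{-ikx}h(x)\,dx$. Let $\gH_r$, $r\in\bR$, be the scale of spaces
with norms $\|\psi\|_r=\|(N+1)^r\psi\|$. We give $\gD=\bigcap_r\gH_r$ its Fr\'echet
topology and set $\gD_0=\bigcap_n\dom(H_0^n)\subseteq\gD$. For real $f\in L^2(\bR)$ and
$1\le j\le4$ let
\[
\Phi_j(t,f)=\int f(x)\wick{\phi(t,x)^j}\,dx,\qquad \Phi(f)=\Phi_4(0,f).
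\]
For an open set $O\subseteq\bR$ let $\kA_t(O)$ be the von Neumann algebra generated by
$e^{i\phi(t,h)}$ and $e^{i\pi(t,h)}$ with real $h\in C_c^\infty(O)$. By $O_r$ we denote
the open $r$-neighbourhood of $O$. We use the following classical facts.

\begin{itemize}
\item[(F1)] The operator $\Phi_j(t,f)$ changes the particle number by at most $j$, and
\[
\|\Phi_j(t,f)\psi\|_r\le C_r\|f\|_{L^2}\|\psi\|_{r+j/2}.
\]
For compactly supported $f$ it is the limit on $\gD$ of the corresponding Wick powers
of the mollified field. For fixed $t$ all these operators are multiplications by real
functions in one representation of $\gH$ as a Gaussian $L^2$-space. Their real linear
combinations are always understood as self-adjoint multiplication operators. See
\cite{GJ1,GJ2} and \cite[Chapter V]{Si}.

\item[(F2)] If $0\le f\in C_c^\infty(\bR)$, then $H_0+\Phi(f)$ is self-adjoint on
$\dom(H_0)\cap\dom(\Phi(f))$, and $\gD_0$ is a core \cite{GJ1}.

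\item[(F3)] For each $L$ there is $c_L$ such that, whenever $0\le f\le L$ and
$\supp f\subseteq[-L,L]$, the negative part of $\Phi(f)$ obeys
$\Phi(f)_-^2\le H_0+c_L$ in the sense of forms. In particular
\begin{equation}\label{2.1}
-\Phi(f)\le\tfrac12(H_0+c_L+1).
\end{equation}
Indeed, Nelson's estimate \cite[Section V.2]{Si} bounds the Gaussian measure of
$\{\Phi(f)<-r\}$ by $\exp(-e^{c\sqrt r})$ for large $r$, uniformly in such $f$. It
remains to apply the inequality $N+F\ge-\log\|e^{-F}\|_{L^2}$ of \cite{Gr} to
$F=-\Phi(f)_-^2/m$.

\item[(F4)] One has $\kA_t(O)\subseteq\kA_s(O_{|t-s|})$, and the algebras of disjoint
open sets at equal times commute. If $f_1,\dots,f_4$ vanish a.e.\ outside $O$, then
$\exp(i\sum_j\Phi_j(t,f_j))\in\kA_t(O)$. See \cite{Seg,GJ1,GJ2}.

\item[(F5)] Let $O$ be bounded and $A\in\kA_t(O)$. Then $A\Omega=0$ implies $A=0$
(the Reeh--Schlieder theorem). The space translates $A_y$ of $A$ converge weakly to
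$\ip{\Omega}{A\Omega}I$ as $|y|\to\infty$ (the cluster property). See \cite{SW}.
\end{itemize}

\subsection{Weak solutions}

We work in the interaction picture, $u(t)=e^{itH_0}w(t)$. An \emph{interaction} on an
interval $J$ is a family
\begin{equation}\label{2.2}
V(t)=f_0(t)+\sum_{j=1}^4\Phi_j(t,f_j(t))
\end{equation}
with real coefficients $f_0\in C(J)$ and $f_j\in C(J,L^2(\bR))$. The family \eqref{1.3}
corresponds to $V_g(t)=\Phi_4(t,g(t,\cdot))$. By (F1) and duality, $V(t)$ maps $\gH$
boundedly into $\gH_{-2}$. We put $\|\xi\|=\infty$ for $\xi\in\gH_{-2}\setminus\gH$.

\begin{defi}\label{def}
(i) A \emph{weak solution} on $J$ is a function
$u\in C(J,\gH_{-2})\cap L^2_{\rm loc}(J,\gH)$ such that
\[
u(t)-u(s)=-i\int_s^tV(r)u(r)\,dr,\qquad s,t\in J.
\]
(ii) The interaction is \emph{regular} on $J$ if every weak solution on every
non-degenerate subinterval of $J$ has constant norm in $\gH$. We call $g$ regular if
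$V_g$ is regular.
\end{defi}

Regularity on two adjacent closed intervals implies regularity on their union. For a
weak solution $u$ and $v\in C^1(J,\gH_2)$ the product rule gives
\begin{equation}\label{2.3}
\ip{v(t)}{u(t)}-\ip{v(s)}{u(s)}=\int_s^t\ip{\dot v+iVv}{u}\,dr.
\end{equation}

\begin{lem}\label{compact}
Let $J$ be compact and let $u_n:J\to\gH$ be piecewise continuous and uniformly bounded.
Suppose that for each $\psi\in\gD$
\[
\sup_{s,t\in J}\Big|\ip{\psi}{u_n(t)-u_n(s)}+i\int_s^t\ip{V(r)\psi}{u_n(r)}\,dr\Big|
\longrightarrow0 .
\]
Then a subsequence converges weakly in $\gH$, at every $t\in J$, to a weak solution.
\end{lem}

\begin{proof}
Up to errors which tend uniformly to zero, the functions $\ip{\psi}{u_n(\cdot)}$ are
uniformly Lipschitz. Apply the Arzel\`a--Ascoli theorem for countably many $\psi\in\gD$
which are dense in $\gH$, and take a diagonal subsequence. The limit is bounded and
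weakly continuous, and it satisfies the equation by dominated convergence.
\end{proof}

Divide a compact interval into $n$ equal parts and freeze $V$ at the left endpoint of
each part. We denote the resulting step function by $V_n$. Its propagator $U_n(t,s)$ is
a finite product of unitary exponentials. Since $V_n(t)\psi\to V(t)\psi$ uniformly for
$\psi\in\gD$, Lemma \ref{compact} applies to $U_n(\cdot,s)\xi$. Hence \emph{a weak
solution with $u(s)=\xi$ exists for all $s$ and all $\xi\in\gH$.}

If $V$ is regular, this solution is unique, and we write it as $U(t,s)\xi$. It is weakly
continuous and has constant norm, so it is continuous. Thus $U(t,s)$ is a strongly
continuous unitary propagator, and $U_n(t,s)\to U(t,s)$ strongly. From \eqref{2.3} we get
\begin{equation}\label{2.4}
\|v(t)-U(t,s)v(s)\|\le\int_s^t\|\dot v+iVv\|\,dr,\qquad v\in C^1([s,t],\gH_2).
\end{equation}

\begin{lem}\label{quadratic}
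Let $f_3=f_4=0$ in \eqref{2.2}. For $t_0\in J$ and $\Psi_0\in\gD$ there is a unique
$\Psi\in C^1(J,\gD)$ with $i\dot\Psi=V\Psi$ and $\Psi(t_0)=\Psi_0$.
\end{lem}

\begin{proof}
Uniqueness follows from the symmetry of $V(t)$, so we may assume that $J$ is compact.
Let $\Pi_n$ be the projection onto $\{N\le n\}$. Solve $i\dot\Psi_n=\Pi_nV\Pi_n\Psi_n$
with $\Psi_n(t_0)=\Pi_n\Psi_0$. The operator $V(t)$ changes $N$ by at most $2$ and has
norm $O(l+1)$ on the $l$-particle space. Therefore
\[
|\ip{\psi}{[V(t),(N+1)^{2r}]\psi}|\le C_r\|\psi\|_r^2 .
\]
By Gronwall's inequality $\Psi_n$ is uniformly bounded in each $\gH_r$. Lemma
\ref{compact} gives a weak solution with the same bounds. By the equation and (F1) it
is Lipschitz, and then continuously differentiable, in each $\gH_r$.
\end{proof}

\subsection{Finite propagation speed}

\begin{lem}\label{local}
Let $O$ be a bounded open interval, $s<t$ and $A\in\kA_t(O)$. Let $U_n$ be the frozen
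propagator on $[s,t]$. Then $U_n(t,s)^*AU_n(t,s)$ belongs to $\kA_s(O_{t-s})$ and depends
only on the restrictions of $f_1,\dots,f_4$ to $[s,t]\times O_{t-s}$. For regular
interactions the same is true of $U(t,s)^*AU(t,s)$.
\end{lem}

\begin{proof}
Put $\Delta=(t-s)/n$ and $r=t-\Delta$. By (F4), $A\in\kA_r(O_\Delta)$. Write
$V(r)=f_0(r)+V'+V''$, where the coefficients are restricted to $O_\Delta$ in $V'$ and to
its complement in $V''$. The exponential of $V(r)$ factorizes, and $e^{i\Delta V''}$
commutes with $\kA_r(O_\Delta)$. Hence
\[
e^{i\Delta V(r)}Ae^{-i\Delta V(r)}=e^{i\Delta V'}Ae^{-i\Delta V'}\in\kA_r(O_\Delta).
\]
Repeat this step $n$ times. The last assertion follows by strong convergence.
\end{proof}

\section{Sufficient conditions for unitarity}

In this section $g\ge0$ is smooth on $\bR^2$ and vanishes for large $|x|$.

\begin{prop}\label{positive}
{\rm(i)} If $J$ is compact and $|\partial_tg|\le Cg$ on $J\times\bR$, then $g$ is regular
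on $J$.

{\rm(ii)} Suppose that the hypothesis of {\rm(i)} holds on each compact subinterval of
$[s,z)$, and that $\partial_tg\le Cg$ on $[s,z)\times\bR$ with a single constant $C$.
Then $g$ is regular on $[s,z]$. The analogous statement holds for an interval $(z,s]$
on which $\partial_tg\ge-Cg$.
\end{prop}

\begin{proof}
(i) If $|f|\le Cf_*$, then pointwise in the Gaussian representation
\[
|\Phi(f)|\le C|\Phi(f_*)|+\Phi(Cf_*-f)_-+\Phi(Cf_*+f)_- .
\]
The functions $g(t,\cdot)$, $t\in J$, are uniformly comparable. So (F2) and (F3) show
that $D=\dom(H(t))$ does not depend on $t\in J$, and that the operators
$\Phi(\partial_tg(t,\cdot))$ are uniformly bounded from $D$, with a graph norm, to $\gH$.
The function $H(\cdot)\psi$ is continuously differentiable for $\psi\in\gD_0$, and hence
by density for all $\psi\in D$. By Kato's theorem (\cite{Ka1}, \cite[Chapter 5, Theorem
4.8]{Pa}) there is a unitary propagator $G(t,s)$ such that, for $\xi\in D$, the function
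$G(\cdot,s)\xi$ lies in $C^1(J,\gH)\cap C(J,D)$ and solves \eqref{1.1}.

Let $u$ be a weak solution on a subinterval and put $w(t)=e^{-itH_0}u(t)$. By
\eqref{2.3},
\[
\int\ip{\dot v+iH(t)v}{w}\,dt=0
\]
for $v\in C_c^\infty\otimes\gD_0$ supported in the interior of that subinterval. Mollifying
in time and using the density of $\gD_0$ in $D$, we extend this identity to compactly
supported $v\in C^1(\gH)\cap C(D)$. Take $v(t)=\beta(t)G(t,s)\xi$ with
$\beta\in C_c^\infty$ and $\xi\in D$. It follows that $G(s,t)w(t)$ is a.e.\ equal to a
constant vector $\zeta$. By continuity in $\gH_{-2}$,
\begin{equation}\label{3.1}
u(t)=e^{itH_0}G(t,s)\zeta
\end{equation}
for all $t$. This proves (i). Since weak solutions exist for all data, every function
\eqref{3.1} is a weak solution.

(ii) We may assume $C\ge1$. Let $\zeta\in D$, $w(t)=G(t,s)\zeta$ and
$\kE(t)=\ip{w(t)}{H(t)w(t)}$ for $t\in[s,z)$. By \eqref{2.1},
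\[
\dot\kE=\ip{w}{\Phi(\partial_tg)w}
=C\ip{w}{\Phi(g)w}-\ip{w}{\Phi(Cg-\partial_tg)w}\le C\kE+C'.
\]
So $\kE$ is bounded above. Using \eqref{2.1} again, we see that the function \eqref{3.1}
is bounded in $\gH_{1/2}$. It is also Lipschitz in $\gH_{-2}$. By interpolation it
converges in $\gH$ as $t\uparrow z$. By unitarity and density the same holds for every
$\zeta\in\gH$. Thus a weak solution on $[s',z]$, $s\le s'<z$, is norm continuous at $z$,
and its norm is constant. The proof for $(z,s]$ is the same with time reversed.
\end{proof}

\begin{cor}\label{monotone}
Let $g(t,x)=a(t)\chi(x)$ with $0\le\chi\in C_c^\infty(\bR)$ and $0\le a\in C^\infty(\bR)$.
If every compact interval is a finite union of intervals on which $a$ is monotone,
then $g$ is regular on $\bR$.
\end{cor}

\begin{proof}
On an interval of monotonicity, apply Proposition \ref{positive}(i) where $a$ vanishes,
and part (ii) where it is positive.
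\end{proof}

\section{A classical resonance}

\subsection{The linear equation for fluctuations}

Primes denote derivatives with respect to an auxiliary time $\theta$.

\begin{lem}\label{linear}
There are absolute constants $\eps_0>0$ and $C_0\ge1$ with the following property. Let
$0<\eps\le\eps_0$ and $\theta_0\in2\pi\bN_0$. Let $\rho$, $R$ be real continuous functions
and $\kappa\ge0$ a $C^1$-function on $[\theta_0,\infty)$ such that $|\rho|\le\eps^2$,
$|\kappa'|\le\eps^2\kappa$ and
\begin{equation}\label{4.1}
\int_{n\pi}^{(n+1)\pi}|R|\,d\theta\le16\eps^2,\qquad n\in\bN_0,\quad n\pi\ge\theta_0 .
\end{equation}
Then for each solution of
\begin{equation}\label{4.2}
\psi''+\rho\psi'+(\kappa^2+3-12\eps\sin2\theta+R)\psi=0
\end{equation}
the quantity $E=|\psi'|^2+(\kappa^2+3)|\psi|^2$ obeys
$E(\theta)\le C_0e^{C_0\eps^2(\theta-\theta_0)}E(\theta_0)$.
\end{lem}

\begin{proof}
We may assume that $\psi$ is real. Put $\nu=\sqrt{\kappa^2+3}$ and $z=\psi'+i\nu\psi$. Then
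$E=|z|^2$, $|\nu'|\le\eps^2\nu$ and
\[
z'=i\nu z+12\eps\,\psi\sin2\theta+O\big((\eps^2+|R|)|z|\big)
\]
with an absolute implied constant. Since $\im z^2=2\nu\psi\psi'$, this gives
\[
E'=\frac{12\eps}{\nu}\sin2\theta\,\im z^2+O\big((\eps^2+|R|)E\big),\qquad
(z^2)'=2i\nu z^2+O\big((\eps+|R|)E\big).
\]
The function
\[
p(\theta,\nu)=\frac{6(\cos2\theta-i\nu\sin2\theta)}{\nu(\nu^2-1)}
\]
solves $\partial_\theta p+2i\nu p=12\nu^{-1}\sin2\theta$. Both $p$ and $\nu\partial_\nu p$ are
bounded for $\nu\ge\sqrt3$. Hence $\widetilde E=E-\eps\im(pz^2)$ lies between $E/2$ and $2E$
for small $\eps$, and $\widetilde E'=O((\eps^2+|R|)\widetilde E)$. Now use Gronwall's
inequality and \eqref{4.1}.
\end{proof}

\subsection{A stable growing solution}

From now on we fix $\eps=\min\{\eps_0,1/(8C_0)\}$.

\begin{lem}\label{nonlinear}
There are $\gamma\in[4C_0\eps^2,1]$, $\delta_0>0$ and a strictly positive $\pi$-periodic
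trigonometric polynomial $b$ with the following property. Let $\theta_0\in2\pi\bN_0$, and
let $\rho,\sigma$ be real continuous functions on $[\theta_0,\infty)$ with
$|\rho|,|\sigma|\le\delta_0$. Then the equation
\begin{equation}\label{4.3}
Q''+\rho Q'+\sigma Q+e^{-2\gamma\theta}b(\theta)Q^3=0
\end{equation}
has a real solution $Q=e^{\gamma\theta}y$ on $[\theta_0,\infty)$ such that $y$ is bounded,
$\limsup_{\theta\to\infty}|y|>0$, and $R=3by^2-3+12\eps\sin2\theta$ satisfies \eqref{4.1}.
\end{lem}

\begin{proof}
\emph{Step 1: an exact solution with a continuous coefficient.} The function
\begin{equation}\label{4.4}
Q_*(\theta)=\sin\theta\,\exp\Big(2\eps\int_0^\theta\sin^2r\,dr\Big)
\end{equation}
solves $Q_*''+\omega_*Q_*=0$, where $\omega_*=1-4\eps\sin2\theta-4\eps^2\sin^4\theta>0$. Moreover
\[
-\frac{Q_*'(\pi)}{Q_*'(0)}=e^{\pi\eps},\qquad
\int_0^\pi|3\omega_*-3+12\eps\sin2\theta|\,d\theta=\frac{9\pi}2\eps^2<15\eps^2 .
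\]
We modify $\omega_*$ so that it vanishes near the zeros of the solution. Take
$\zeta_n\in C_c((0,\pi))$ with $0\le\zeta_n\le1$ and $\zeta_n\to1$ pointwise. Define $Q_n$ by
\[
Q_n''=-\zeta_n\omega_*Q_*,\qquad Q_n(0)=Q_n(\pi)=0 .
\]
Then $Q_n\to Q_*$ in $C^1([0,\pi])$. The zeros of $Q_*$ are simple, so $Q_n/Q_*\to1$
uniformly on $(0,\pi)$. Hence for large $n$ the function $\omega_n=\zeta_n\omega_*Q_*/Q_n$ is
non-negative, continuous and compactly supported in $(0,\pi)$. It converges to $\omega_*$
in $L^1$, and $Q_n''+\omega_nQ_n=0$.

Fix a large $n$, write $\omega=\omega_n$, and define $\gamma$ by
$e^{\pi\gamma}=-Q_n'(\pi)/Q_n'(0)$. We can arrange that
\begin{equation}\label{4.5}
4C_0\eps^2\le\frac\eps2\le\gamma\le1,\qquad
\int_0^\pi|3\omega-3+12\eps\sin2\theta|\,d\theta<15\eps^2 .
\end{equation}
Extend $\omega$ with period $\pi$, and extend $y_0=e^{-\gamma\theta}Q_n$ by
$y_0(\theta+\pi)=-y_0(\theta)$. Then $y_0\in C^2(\bR)$. The function $b_0=\omega/y_0^2$, defined
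as zero at the zeros of $y_0$, is continuous, non-negative and $\pi$-periodic. In terms
of $y$, equation \eqref{4.3} reads
\begin{equation}\label{4.6}
y''+2\gamma y'+\gamma^2y+\rho(y'+\gamma y)+\sigma y+by^3=0,
\end{equation}
and $y_0$ solves it for $b=b_0$, $\rho=\sigma=0$.

\emph{Step 2: stability.} The solutions of the equation linearized at $y_0$ are
$e^{-\gamma\theta}\psi$, where $\psi''+3\omega\psi=0$. By \eqref{4.5} and Lemma \ref{linear} with
$\kappa=\rho=0$, we have $|\psi|+|\psi'|=O(e^{\gamma\theta/8})$. So for a large
$\Theta\in2\pi\bN$ the time-$\Theta$ map of the unperturbed equation has derivative of norm
less than $1/4$ at its fixed point $(y_0(0),y_0'(0))$. For all small $r$ it therefore
maps the closed disc $\mathbb B_r$ about this point into $\mathbb B_{r/2}$.

Let $\|b-b_0\|_\infty$, $|\rho|$ and $|\sigma|$ be at most $\delta_0$. We use continuous
dependence on each interval $[\theta_0+l\Theta,\theta_0+(l+1)\Theta]$, $l\in\bN_0$; by
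periodicity it is uniform in $l$ and $\theta_0$. If $\delta_0$ is small in terms of $r$,
each solution of \eqref{4.6} which starts in $\mathbb B_r$ exists on that interval and
ends in $\mathbb B_r$. By induction it exists on $[\theta_0,\infty)$. Moreover
$\sup|y-y_0|$ is as small as we wish if first $r$ and then $\delta_0$ are small. In view
of \eqref{4.5} we can thus ensure all the required properties of $y$. Finally we choose
a strictly positive $\pi$-periodic trigonometric polynomial $b$ within $\delta_0$ of $b_0$.
\end{proof}

\subsection{Construction of the coupling}

Let $M=(M_n)_{n\ge0}$ be a non-decreasing, logarithmically convex sequence with $M_0=1$.
Then $\ell_n=M_n^{1/n}$ is non-decreasing. The \emph{Denjoy--Carleman class} $C^M$
consists of all $a\in C^\infty(\bR)$ such that on each compact interval
$|a^{(n)}|\le C^{n+1}n!\,M_n$ for some $C$ and all $n$. It is an algebra, stable under
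integration and affine changes of variable. It is called \emph{quasi-analytic} if none
of its non-zero elements vanishes to infinite order at a point. By the Denjoy--Carleman
theorem \cite[Chapter 19]{Ru}, it is non-quasi-analytic if and only if
\begin{equation}\label{4.7}
\sum_{n\ge1}\frac1{n\ell_n}<\infty,
\end{equation}
and in that case it contains non-zero functions of compact support. The choice
$M_n=n!^{\,s-1}$ gives the Gevrey class of order $s$.

\begin{prop}\label{coupling}
Let $C^M$ be non-quasi-analytic and $0<\delta\le1$. There are $t_-\in[-\delta,0)$ and
$a\in C^M$ with the following properties.

{\rm(i)} One has $a>0$ on $(t_-,0)$, $a=0$ elsewhere, and $\dot a\ge-Ca$ near $t_-$.

{\rm(ii)} For all $m,\lambda>0$ there are $t_0\in(t_-,0)$, a real solution $q$ of
\begin{equation}\label{4.8}
\ddot q+m^2q+4\lambda a(t)q^3=0,\qquad t_0\le t<0,
\end{equation}
a continuous function $B\ge1$ on $[t_0,0)$ and a sequence $t_j\uparrow0$ such that
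\begin{equation}\label{4.9}
\int_{t_0}^0a\,(|q|B^3+B^4)\,dt<\infty,\qquad \frac{|q(t_j)|}{B(t_j)}\longrightarrow\infty .
\end{equation}
Moreover, with $W=12\lambda aq^2$ and $\mu=\mu(k)$, the solutions of
\begin{equation}\label{4.10}
\ddot e_k+(\mu^2+W)e_k=0,\qquad e_k(t_0)=\frac1{\sqrt{2\mu}},\qquad
\dot e_k(t_0)=-i\sqrt{\frac\mu2},
\end{equation}
satisfy, for all $k\in\bR$ and $t\in[t_0,0)$,
\begin{equation}\label{4.11}
|e_k(t)|^2\le\frac{B(t)^2}{\mu},\qquad
\Big||e_k(t)|^2-\frac1{2\mu}\Big|\le\frac{B(t)^2}{\mu^2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a change of time.} For $\operatorname{Re}z>0$ put
\[
T(z)=-\sum_{j\ge1}\frac1{\ell_j(j+z)},\qquad
\tau(z)=T'(z)=\sum_{j\ge1}\frac1{\ell_j(j+z)^2}.
\]
By \eqref{4.7} these functions are holomorphic, and $T$ maps $[1,\infty)$ increasingly
onto $[T(1),0)$. For $\theta\ge1$ the function $\tau(\theta)$ decreases to zero, and
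\begin{equation}\label{4.12}
|\tau'|\le\frac{2\tau}\theta,\qquad \frac1\tau\le4\ell_1\theta^2,\qquad
\frac1{\theta\tau}\le8\ell_n\Big(1+\frac\theta n\Big),\quad n\ge1 .
\end{equation}
For the last inequality keep only the terms with $j\le\min\{n,\lfloor\theta\rfloor\}$; each
of them is at least $1/(4\ell_n\theta^2)$. With $\gamma$ and $b$ from Lemma \ref{nonlinear}
define
\begin{equation}\label{4.13}
a_1(T(\theta))=\tau(\theta)^{-2}e^{-2\gamma\theta}b(\theta),\quad\theta\ge1,\qquad
a_1(t)=0,\quad t\ge0 .
\end{equation}

\emph{Step 2: smoothness.} Let $0<c\le1/10$ and $|z-\theta|\le c\theta$. Termwise comparison
gives $|\tau(z)-\tau(\theta)|\le\tau(\theta)/4$. So $T$ is injective on this disc, and by
Rouch\'e's theorem the image contains the disc of radius $c\theta\tau(\theta)/2$ about
$T(\theta)$. If $b$ has degree $d$, then on the first disc
\[
|\tau(z)^{-2}e^{-2\gamma z}b(z)|\le C\theta^4e^{-2\gamma(1-c)\theta+dc\theta}\le C'e^{-\gamma\theta},
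\]
provided $c$ is fixed small enough. Cauchy's estimate, \eqref{4.12} and the inequality
$1+\theta/n\le(2/\gamma)e^{\gamma\theta/(2n)}$ yield
\[
|a_1^{(n)}(T(\theta))|\le C'n!\Big(\frac2{c\theta\tau(\theta)}\Big)^ne^{-\gamma\theta}
\le C'\Big(\frac{32}{c\gamma}\Big)^nn!\,M_n\,e^{-\gamma\theta/2}.
\]
Hence $a_1$ is smooth across $t=0$ and satisfies the bounds of the class $C^M$.

Take a non-decreasing $\zeta\in C^M$ which vanishes for $t\le\max\{-\delta,T(2)\}$ and equals
one near $t=0$. It is obtained by rescaling, squaring and integrating a real compactly
supported element of $C^M$. Put $a=\zeta a_1$ and $t_-=\inf\{\zeta>0\}$. Since $a_1$ is smooth
and positive near $t_-$, (i) holds.

\emph{Step 3: the solutions.} Put $\rho=-\tau'/\tau$ and $\sigma=m^2\tau^2$. Choose
$\theta_0\in2\pi\bN$ so large that for $\theta\ge\theta_0$ we have $\zeta(T(\theta))=1$,
$|\rho|\le\min\{\delta_0,\eps^2\}$ and $\sigma\le\delta_0$. Let $t_0=T(\theta_0)$. The substitution
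$t=T(\theta)$, $q=Q/(2\sqrt\lambda)$ turns \eqref{4.8} into \eqref{4.3}. We take the solution
$Q=e^{\gamma\theta}y$ of Lemma \ref{nonlinear}.

Then $W=3by^2/\tau^2$, and \eqref{4.10} becomes \eqref{4.2} with $\kappa=\mu\tau$. The
hypotheses of Lemma \ref{linear} hold for every $k$, and
$E(\theta_0)\le(\mu^2\tau(\theta_0)^2+3)/\mu$. Since $C_0\eps^2\le\gamma/4$,
\[
|e_k|^2\le\frac{C_0e^{\gamma\theta/4}}{\mu}\,\frac{\mu^2\tau(\theta_0)^2+3}{\mu^2\tau(\theta)^2+3}
\le\frac{C_0e^{\gamma\theta/4}}{\mu}\,\frac{\tau(\theta_0)^2}{\tau(\theta)^2}
\le\frac{C\theta^4e^{\gamma\theta/4}}{\mu}.
\]
Next, $\int_{t_0}^tW\,dr=\int_{\theta_0}^\theta3by^2\tau^{-1}\le C\theta^3$, and
\[
e_k(t)=\frac{e^{-i\mu(t-t_0)}}{\sqrt{2\mu}}-\int_{t_0}^t\frac{\sin\mu(t-r)}{\mu}W(r)e_k(r)\,dr .
\]
Therefore $\big||e_k|^2-(2\mu)^{-1}\big|\le C\theta^7e^{\gamma\theta/4}\mu^{-2}$. So \eqref{4.11}
holds with $B=C_1e^{\gamma\theta/4}$ and a large constant $C_1$. The integral in \eqref{4.9} is
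at most
\[
C\int_{\theta_0}^\infty\tau^{-1}e^{-2\gamma\theta}\big(e^{7\gamma\theta/4}+e^{\gamma\theta}\big)\,d\theta<\infty .
\]
The sequence $t_j$ exists because $\limsup|y|>0$.
\end{proof}

\section{Loss of unitarity}

In this section $a$ is the function of Proposition \ref{coupling}, $\lambda>0$ is
arbitrary, and $0\le\chi\in C_c^\infty(\bR)$ equals one on some open interval. We put
\[
g(t,x)=\lambda a(t)\chi(x)
\]
and use the notation of that proposition. Note that $q$, $B$ and $t_j$ do not depend on
$\chi$.

\subsection{An auxiliary evolution equation}

Let $\supp\chi\subseteq[-L,L]$, and let $\eta\in C_c^\infty(\bR)$ be real and equal to one on
$[-L-2,L+2]$. On $[t_0,0)$ consider the quadratic interaction
\[
V^{\rm q}(t)=\lambda a(t)\big(6q(t)^2\Phi_2(t,\eta)-8q(t)^3\Phi_1(t,\eta)\big).
\]
By Lemma \ref{quadratic} there is a solution $\Psi\in C^1([t_0,0),\gD)$ of
\begin{equation}\label{5.1}
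i\dot\Psi=V^{\rm q}\Psi,\qquad
\Psi(t_0)=\exp\big(i\dot q(t_0)\phi(t_0,\eta)-iq(t_0)\pi(t_0,\eta)\big)\Omega .
\end{equation}
The Weyl operator in \eqref{5.1} shifts $\phi(t_0,x)$ by $q(t_0)\eta(x)$ and $\pi(t_0,x)$ by
$\dot q(t_0)\eta(x)$. We write $X(t,h)=\phi(t,h)-q(t)\int h\,dx$.

\begin{lem}\label{gauss}
Let $t\in[t_0,0)$ and let $h\in C_c^\infty((-L-1,L+1))$ be real. In the state $\Psi(t)$ the
observable $X(t,h)$ is a centred Gaussian variable with variance
\[
\frac1{2\pi}\int|\hat h(k)|^2|e_k(t)|^2\,dk .
\]
\end{lem}

\begin{proof}
Let $f(r,x)$, $t_0\le r\le t$, solve
\[
\ddot f-\partial_x^2f+(m^2+W(r))f=0,\qquad f(t)=0,\qquad\dot f(t)=-h .
\]
It is smooth in $x$, and it is supported where $\eta=1$ because $t-t_0<1$. Put
\[
\Lambda(r)=\pi(r,f(r))-\phi(r,\dot f(r))-\int(\dot qf-q\dot f)\,dx .
\]
By \eqref{4.8} the last integral has derivative $8\lambda aq^3\int f\,dx$. The free field
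equation and the commutation relations now give, on $\gD$,
\[
\dot\Lambda=W\phi(r,f)-8\lambda aq^3\int f\,dx=-i[V^{\rm q},\Lambda].
\]
So $\Lambda(r)^n\Psi(r)$ solves the same equation as $\Psi$, and the moments
$\ip{\Psi(r)}{\Lambda(r)^n\Psi(r)}$ do not depend on $r$.

At $r=t$ we have $\Lambda(t)=X(t,h)$. At $r=t_0$ the moments are those of
$\pi(t_0,f(t_0))-\phi(t_0,\dot f(t_0))$ in the vacuum. This variable is centred Gaussian, and
a Gaussian law is determined by its moments. To find the variance write
$\hat f(r,k)=\hat h(k)w_k(r)$, where $w_k$ is the real solution of the differential
equation \eqref{4.10} with $w_k(t)=0$, $\dot w_k(t)=-1$. The variance is
\[
\frac1{2\pi}\int|\hat h(k)|^2\Big(\frac\mu2w_k(t_0)^2+\frac1{2\mu}\dot w_k(t_0)^2\Big)dk .
\]
The Wronskian $\dot e_kw_k-e_k\dot w_k$ is constant, so
$e_k(t)=-i\sqrt{\mu/2}\,w_k(t_0)-\dot w_k(t_0)/\sqrt{2\mu}$. Hence the bracket equals
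$|e_k(t)|^2$.
\end{proof}

For $j=3,4$ define, with Wick ordering relative to the free vacuum as before,
\[
X_j(t)=\int\chi(x)\wick{(\phi(t,x)-q(t))^j}\,dx .
\]

\begin{lem}\label{remainder}
One has $\|X_j(t)\Psi(t)\|\le CB(t)^j$ for $j=3,4$ and $t\in[t_0,0)$.
\end{lem}

\begin{proof}
Let $h_\alpha\ge0$ be a smooth approximate identity supported in $(-1,1)$, and put
$Y(x)=X(t,h_\alpha(\cdot-x))$ for $|x|\le L$. Define Hermite polynomials by
$\sum_ls^l\He_l(y;c)/l!=e^{sy-cs^2/2}$. By (F1), $X_j(t)\Psi(t)$ is the limit as $\alpha\to0$ of
\[
\int\chi(x)\He_j(Y(x);c_0)\,dx\;\Psi(t),\qquad
c_0=\frac1{2\pi}\int\frac{|\hat h_\alpha|^2}{2\mu}\,dk .
\]
By Lemma \ref{gauss} and linearity in $h$, the commuting variables $Y(x)$ are jointly
Gaussian in the state $\Psi(t)$, with covariance
$(2\pi)^{-1}\int e^{ik(x-x')}|\hat h_\alpha|^2|e_k(t)|^2dk$. Write their variance as $c=c_0+d$.
By \eqref{4.11}, $|d|\le CB^2$ uniformly in $\alpha$. The generating function gives
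\begin{align*}
\He_3(y;c_0)&=\He_3(y;c)+3d\He_1(y;c),\\
\He_4(y;c_0)&=\He_4(y;c)+6d\He_2(y;c)+3d^2 .
\end{align*}
By Wick's theorem and \eqref{4.11}, for $1\le l\le4$,
\[
\Big\|\int\chi(x)\He_l(Y(x);c)\,dx\;\Psi(t)\Big\|^2
\le\frac{l!\,B^{2l}}{(2\pi)^l}\int\frac{|\hat\chi(k_1+\dots+k_l)|^2}{\mu(k_1)\cdots\mu(k_l)}\,d^lk .
\]
The last integral is finite, since the $l$-fold convolution of $1/\mu$ is bounded by
Young's inequality. The lemma follows.
\end{proof}

We now introduce the auxiliary interaction
\[
V^\sharp(t)=V^{\rm q}(t)+\lambda a(t)\big(4q(t)X_3(t)+X_4(t)\big),\qquad t_0\le t<0 .
\]
Because of the identity
\begin{equation}\label{5.2}
6q^2y^2-8q^3y+4q(y-q)^3+(y-q)^4=y^4-3q^4,
\end{equation}
the coefficients $f_1,\dots,f_4$ of $V^\sharp$ and of $V_g$ coincide wherever $\chi=1$. We do
not need to know whether $V^\sharp$ is regular. Let $U_n^\sharp$ be its frozen propagator on
an interval $[s,t]\subset[t_0,0)$. Differentiating $U_n^\sharp(t,r)\Psi(r)$ in $r$, we find
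\[
\|U_n^\sharp(t,s)\Psi(s)-\Psi(t)\|\le\int_s^t\|(V_n^\sharp(r)-V^{\rm q}(r))\Psi(r)\|\,dr .
\]
By Lemma \ref{remainder},
\begin{equation}\label{5.3}
\limsup_{n\to\infty}\|U_n^\sharp(t,s)\Psi(s)-\Psi(t)\|\le C\int_s^0a\,(|q|B^3+B^4)\,dr .
\end{equation}
The right-hand side does not depend on $t$, and by \eqref{4.9} it tends to zero as
$s\uparrow0$.

\subsection{Return to the original equation}

By Propositions \ref{positive} and \ref{coupling}(i), $g$ is regular on $(-\infty,0)$. We
write $U(t)=U(t,t_-)$ for $t<0$.

\begin{lem}\label{S}
The weak limit $S(g)=\text{\rm w-}\lim_{t\uparrow0}U(t)$ exists. One has $U(t)^*\to S(g)^*$
strongly, and $S(g)S(g)^*=I$. The weak solutions on $\bR$ are exactly the functions
\begin{equation}\label{5.4}
u(t)=\begin{cases}U(t)\xi,&t<0,\\ S(g)\xi,&t\ge0,\end{cases}\qquad\xi\in\gH .
\end{equation}
\end{lem}

\begin{proof}
For $\psi\in\gD$ and $t<t'<0$, inequality \eqref{2.4} with $v\equiv\psi$ gives
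\[
\|U(t')^*\psi-U(t)^*\psi\|=\|\psi-U(t',t)\psi\|\le C(t'-t)\|\psi\|_2 .
\]
So $U(t)^*$ converges strongly to an isometry, and we let $S(g)$ be its adjoint. A weak
solution has the form $U(t)\xi$ for $t<0$. It is continuous in $\gH_{-2}$ at $t=0$ and
constant afterwards. This gives \eqref{5.4}. A weak solution exists for every $\xi$ by
Section 2.2.
\end{proof}

Since $U(t)=I$ for $t\le t_-$, the operator $S(g)$ maps the incoming state to the
outgoing one. It is therefore Bogoliubov's scattering operator. We can now state the
main result.

\begin{theo}\label{main}
Let $C^M$ be a non-quasi-analytic Denjoy--Carleman class and $0<\delta\le1$. There is
$0\le a\in C^M$, supported in $[-\delta,0]$, such that the following holds for all
$m,\lambda>0$ and every $0\le\chi\in C_c^\infty(\bR)$ which equals one on some open interval.
For $g(t,x)=\lambda a(t)\chi(x)$ each incoming state determines a unique weak solution, and:
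\begin{itemize}
\item[\rm(i)] $S(g)S(g)^*=I$ and $\dim\ker S(g)=\infty$. In particular, there is no unitary
propagator whose orbits are weak solutions.
\item[\rm(ii)] $\|S(g)\Omega\|<1$. On the other hand, for $\xi\in\gD$ and every $n$ one has
$\|\xi\|-\|S(g)\xi\|=O(\lambda^n)$ as $\lambda\downarrow0$.
\item[\rm(iii)] The evolution operator \eqref{1.2} of the family \eqref{1.3} is symmetric
with deficiency indices $(0,\infty)$. It has no self-adjoint extension in $L^2(\bR,\gH)$.
\item[\rm(iv)] If $0\le\chi_n\in C_c^\infty(\bR)$ equals one on $[-n,n]$, then
$S(\lambda a\chi_n)\to0$ strongly as $n\to\infty$.
\end{itemize}
\end{theo}

\begin{proof}
We take $a$ from Proposition \ref{coupling} and write $S=S(g)$. After a translation in
$x$ we may assume that $\chi=1$ on $(-2r,2r)$ with $0<r\le1$. Fix a real
$h\in C_c^\infty((-r,r))$ with $\int h=1$, and consider the spectral projections
\[
F_j=\mathbf 1\{|\phi(t_j,h)|\le|q(t_j)|/2\}\in\kA_{t_j}((-r,r)).
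\]
For $\psi\in\gD$ we have $\|(I-F_j)\psi\|\le2\|\phi(t_j,h)\psi\|/|q(t_j)|$. By Lemma \ref{gauss}
and \eqref{4.11},
\[
\|F_j\Psi(t_j)\|\le2\|X(t_j,h)\Psi(t_j)\|/|q(t_j)|\le CB(t_j)/|q(t_j)| .
\]
So \eqref{4.9} gives
\begin{equation}\label{5.5}
F_j\to I\ \text{ strongly},\qquad\|F_j\Psi(t_j)\|\to0 .
\end{equation}
Passing to a subsequence, we may assume that the weak limit
\[
Z=\text{w-}\lim_{j\to\infty}U(t_j)^*(I-F_j)U(t_j)
\]
exists. Then $0\le Z\le I$. Since $t_j-t_-<1$, Lemma \ref{local} shows that
$Z\in\kA_{t_-}((-2,2))$. We claim that
\begin{equation}\label{5.6}
SZ=0,\qquad Z\ne0 .
\end{equation}

By Lemma \ref{S}, $U(t)S^*\psi\to\psi$ in norm for every $\psi$. Together with \eqref{5.5}
this gives $ZS^*=0$, and hence $SZ=0$.

Next choose $s\in(\max\{t_0,-r\},0)$ such that the right-hand side of \eqref{5.3} is at most
$1/2$. On $[s,t_j]\times(-2r,2r)$ the coefficients $f_1,\dots,f_4$ of $V_g$ and $V^\sharp$
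agree. Lemma \ref{local} yields
\[
U_n(t_j,s)^*F_jU_n(t_j,s)=U_n^\sharp(t_j,s)^*F_jU_n^\sharp(t_j,s).
\]
Take the expectation in $\Psi(s)$ and let $n\to\infty$. Then
\[
\|F_jU(t_j,s)\Psi(s)\|=\lim_{n\to\infty}\|F_jU_n^\sharp(t_j,s)\Psi(s)\|
\le\|F_j\Psi(t_j)\|+\tfrac12 .
\]
By \eqref{5.5} the unit vector $\xi=U(s)^*\Psi(s)$ satisfies $\ip{\xi}{Z\xi}\ge3/4$. This
proves \eqref{5.6}.

(i) By \eqref{5.6}, $\{0\}\ne\ran Z\subseteq\ker S$. The space $\ran Z$ is invariant under the
group $e^{i\alpha\phi(t_-,h')}$, $\alpha\in\bR$, where $0\ne h'\in C_c^\infty((3,4))$ is real. The
operator $\phi(t_-,h')$ is multiplication by a non-degenerate Gaussian variable and has
no eigenvalues. Hence $\ran Z$ is infinite-dimensional. By \eqref{5.4}, every non-zero
$\xi\in\ker S$ gives a solution which vanishes for $t\ge0$, so there is no unitary
propagator.

(ii) The operator $P=I-S^*S$ is the orthogonal projection onto $\ker S$. By \eqref{5.6},
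$Z=PZP\le P$. By (F5),
\[
1-\|S\Omega\|^2\ge\ip{\Omega}{Z\Omega}=\|Z^{1/2}\Omega\|^2>0 .
\]
For $\xi\in\gD$ let $v_0=\xi$ and $v_{n+1}(t)=\xi-i\int_{t_-}^tV_gv_n\,dr$ be the partial sums of
the Dyson series. By (F1), $\|\dot v_n+iV_gv_n\|\le C_n\lambda^{n+1}$. So \eqref{2.4} gives
$\|U(t)\xi-v_n(t)\|\le C_n\lambda^{n+1}$ for $t<0$. Letting $t\uparrow0$, we see that both
$\|S\xi-v_n(0)\|$ and $\big|\|\xi\|-\|v_n(0)\|\big|$ are at most $C_n\lambda^{n+1}$.

(iii) Let $K_0$ be the restriction of the symmetric operator $\widetilde K$ to the span of
the functions $\beta(t)e^{-itH_0}\psi$ with $\beta\in C_c^\infty(\bR)$, $\psi\in\gD_0$. This span is
dense in $L^2(\bR,\gH)$. Since $\gD_0$ is dense in $\gH_2$, a function $f\in L^2(\bR,\gH)$
satisfies $K_0^*f=\pm if$ if and only if
\[
f(t)=e^{\mp t}e^{-itH_0}u(t)\quad\text{a.e.}
\]
for a weak solution $u$. By \eqref{5.4}, $e^{-t}u$ is square integrable only for $\xi=0$,
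while $e^tu$ is square integrable exactly for $\xi\in\ker S$. Thus $K_0$ has deficiency
indices $(0,\infty)$. Its closure is maximal symmetric, and therefore equals the closure
of $\widetilde K$.

(iv) Carry out the construction above with $r=1$. By Lemma \ref{local}, the operators
$U(t_j)^*F_jU(t_j)$ are the same for all $\chi$ which equal one on $(-2,2)$. So one operator
$Z$ satisfies \eqref{5.6} for all these $\chi$. By translation covariance,
\[
S(\lambda a\chi_n)Z_y=0\qquad\text{for }n\ge|y|+2 .
\]
Suppose that $\xi$ is orthogonal to $\ran Z_y$ for all $y$. Then (F5) gives
\[
0=\lim_{|y|\to\infty}\ip{\xi}{Z_y\xi}=\ip{\Omega}{Z\Omega}\|\xi\|^2,
\]
so $\xi=0$. Hence these ranges span a dense subspace. Each vector in it is annihilated
by the contractions $S(\lambda a\chi_n)$ for all large $n$.
\end{proof}

\begin{rem}
The operator $S(g)$ does not depend on a choice of regularization. Suppose that
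symmetric families $V^{(n)}(t)$ on $\gD$ satisfy
$\int_{-1}^0\|(V^{(n)}(t)-V_g(t))\psi\|\,dt\to0$ for $\psi\in\gD$, and that they have unitary
propagators $U^{(n)}$ which solve their equations weakly on $\gD$. By Lemmas \ref{compact}
and \ref{S}, $U^{(n)}(0,-1)\to S(g)$ weakly. By Theorem \ref{main}(ii) the convergence is
never strong, not even on the vacuum.
\end{rem}

\begin{rem}
The equation is well-posed in the sense of \cite{NZ}, since all cross-sections of the
evolution operator contain $\gD_0$. It has no unitary solution in that sense. Indeed, if
the forward generator of a unitary propagator $G$ extends the evolution operator, then
$\int G(t,r)(\dot v(r)+iH(r)v(r))\,dr=v(t)=0$ for $v\in\dom(K_0)$ and $t$ to the right of
$\supp v$. So all functions $e^{irH_0}G(r,t)\xi$ would be weak solutions.
\end{rem}

\section{Applications}

\subsection{The exact regularity threshold}

\begin{theo}\label{sharp}
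Let $0\le\chi\in C_c^\infty(\bR)$ equal one on some open interval. The function $a(t)\chi(x)$
is regular on $\bR$ for every non-negative $a\in C^M$ if and only if $C^M$ is
quasi-analytic.
\end{theo}

\begin{proof}
Necessity follows from Theorem \ref{main}. Let $C^M$ be quasi-analytic and $0\le a\in C^M$.
If the zeros of $\dot a$ accumulate at a point $z$, then $a-a(z)$ vanishes to infinite
order at $z$, so $a$ is constant. Otherwise $a$ is piecewise monotone on compact
intervals. In both cases Corollary \ref{monotone} applies.
\end{proof}

Thus a Denjoy--Carleman class contains a coupling which destroys unitarity as soon as
it contains a non-zero function of compact support.

\subsection{Bogoliubov's postulates}

One may try to characterize the scattering operator by its formal properties, without
reference to an evolution equation \cite{BS,EG}. Put $|f|=\int\|f(t,\cdot)\|_{L^2}\,dt$. We
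consider maps $f\mapsto\mathbf S(f)$ on the non-negative elements of $C_c^\infty(\bR^2)$ with
the following properties.
\begin{itemize}
\item[(B1)] \emph{Unitarity:} $\mathbf S(f)$ is unitary on $\gH$, and $\mathbf S(0)=I$.
\item[(B2)] \emph{Causality:} if all times in $\supp f_1$ are later than all times in
$\supp f_3$, then
\[
\mathbf S(f_1+f_2+f_3)=\mathbf S(f_1+f_2)\,\mathbf S(f_2)^{-1}\,\mathbf S(f_2+f_3).
\]
\item[(B3)] \emph{Correspondence:} for each $\psi\in\gD$,
\[
\mathbf S(f)\psi=\psi-i\int V_f(t)\psi\,dt+o(|f|)\qquad\text{as }|f|\to0 .
\]
\end{itemize}
The choice of the norm is part of (B3). It is the norm in which the terms of the Dyson
series are bounded by (F1). For regular $f$, inequality \eqref{2.4} shows that the true
scattering operator satisfies (B3) with remainder $O(|f|^2\|\psi\|_4)$.

\begin{theo}\label{axioms}
No map satisfies {\rm(B1)--(B3)}.
\end{theo}

\begin{proof}
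Suppose that $\mathbf S$ is such a map, and let $g$ be as in Theorem \ref{main}. Take
$0\le\beta\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\beta(t-j)=1$; then $\int\beta=1$. For
$n\in\bN$ put $g_j=\beta(nt-j)g$ and $g_{\le j}=\sum_{l\le j}g_l$. By (B2),
\[
\mathbf S(g_{\le j})=A_j\,\mathbf S(g_{\le j-1}),\qquad
A_j=\mathbf S(g_j+g_{j-1})\,\mathbf S(g_{j-1})^{-1}.
\]
Fix $\psi\in\gD$ and write $\psi_j=V_g(j/n)\psi$. Since $|g_j|\le C/n$, (B3) gives, uniformly in $j$,
\[
\mathbf S(g_{j-1})\psi=\psi-\tfrac in\psi_j+o(\tfrac1n),\qquad
\mathbf S(g_j+g_{j-1})\psi=\psi-\tfrac{2i}n\psi_j+o(\tfrac1n).
\]
The vectors $\psi_j$ lie in a fixed compact set. By (B1) and (B3), both $\mathbf S(f)$ and
$\mathbf S(f)^*$ tend to $I$ uniformly on compact sets as $|f|\to0$. Consequently
\[
\mathbf S(g_j+g_{j-1})^*\psi=\psi+\tfrac{2i}n\psi_j+o(\tfrac1n),\qquad
A_j^*\psi=\psi+\tfrac in\psi_j+o(\tfrac1n).
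\]
Summing over $j$, we see that the functions $u_n(t)=\mathbf S(g_{\le\lfloor nt\rfloor})\Omega$
satisfy the hypothesis of Lemma \ref{compact} on $[-2,1]$ with $V=V_g$. Also $u_n(-2)=\Omega$
and $u_n(1)=\mathbf S(g)\Omega$. By Lemma \ref{S}, $\mathbf S(g)\Omega=S(g)\Omega$. This contradicts
(B1) and Theorem \ref{main}(ii).
\end{proof}

\subsection{Generic switching functions}

Fix a compact rectangle $J\times J'\subset\bR^2$ with non-empty interior, $J=[T_0,T_1]$. Let
$\kC$ be the set of non-negative smooth functions supported in it. With the
$C^\infty$-topology, $\kC$ is a complete metric space.

\begin{theo}\label{generic}
The regular functions form a dense $G_\delta$ subset of $\kC$. Its complement is also dense.
\end{theo}

\begin{proof}
Fix a countable dense subset $\Sigma$ of $\gH_2$. We show that $g\in\kC$ is regular if and
only if the following holds: for all rational $r\in(T_0,T_1)$, all $\psi\in\Sigma$ and all
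$n\in\bN$ there is $v\in C^1(J,\gH_2)$ with
\begin{equation}\label{6.1}
v(r)=\psi,\qquad\|\dot v+iV_gv\|_{L^2(J,\gH)}<1/n .
\end{equation}
By (F1) these are countably many open conditions on $g$.

Let $g$ be regular, and let $u\in L^2(J,\gH)$ be orthogonal to all $\dot v+iV_gv$ with $v(r)=0$.
On each of the intervals $[T_0,r]$ and $[r,T_1]$ it agrees a.e.\ with a weak solution. By
\eqref{2.3} these solutions vanish at $T_0$ and $T_1$, respectively. So $u=0$. Hence
$-iV_g(\cdot)\psi$ can be approximated by such functions $\dot v+iV_gv$, and $\psi+v$ satisfies
\eqref{6.1}.

Conversely, assume \eqref{6.1}, and let $u$ be a weak solution on a compact subinterval of
$J$ with $r$ in its interior. By symmetry of $V_g(t)$ we have
$\|v(t)\|\le\|\psi\|+|J|^{1/2}/n$. Letting $n\to\infty$ in \eqref{2.3}, we get
$\|u(r)\|\le\|u(t)\|$ for every $t$. So $\|u\|$ takes the same finite value at all interior
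rational points, and this value is its minimum. Since $\|u(\cdot)\|$ is lower
semicontinuous, it is constant.

It remains to prove density. The functions $g_0\in\kC$ supported in the open rectangle are
dense. Given such a $g_0$, take $0\le\chi\in C_c^\infty$, supported in $J'$ and equal to one on
an interval containing the spatial projection of $\supp g_0$. Take
$0\le\alpha\in C_c^\infty((T_0,T_1))$ such that $\{\alpha>0\}$ is an interval containing the time
projection of $\supp g_0$, and $\alpha$ is monotone near the ends of this interval. By
Proposition \ref{positive}, $g_1=g_0+\lambda\alpha(t)\chi(x)$ is regular for every $\lambda>0$. Now
take $a$ from Theorem \ref{main}, with $\delta$ so small that $a(\cdot-T_1)$ and $\alpha$ have
disjoint supports. Then $g_1+\lambda a(t-T_1)\chi(x)$ is not regular. Both functions tend to
$g_0$ as $\lambda\downarrow0$.
\end{proof}

\subsection{The quartic oscillator}

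The loss of unitarity is not an ultraviolet effect. Consider in $\gH=L^2(\bR)$ the
non-negative operators
\begin{equation}\label{6.2}
H(t)=H_0+\lambda a(t)x^4,\qquad H_0=-\frac12\frac{d^2}{dx^2}+\frac{m^2}2x^2=mN+\frac m2 .
\end{equation}
Here $\gD=\gD_0$ is the Schwartz space, and $V(t)=\lambda a(t)x(t)^4$ with
$x(t)=e^{itH_0}xe^{-itH_0}$. The bounds in (F1) are elementary, (F2) is proved in
\cite{Si2}, and (F3) is trivial because $x^4\ge0$. So Section 2.2, Section 3 and Lemma
\ref{S} apply without change.

Let $a$ be as in Proposition \ref{coupling}. Let $\Psi$ solve
\[
i\dot\Psi=\lambda a\,\big(6q^2x(t)^2-8q^3x(t)+3q^4\big)\Psi,
\]
starting at $t_0$ from the coherent state in which $x(t_0)$ and $\dot x(t_0)$ have means
$q(t_0)$ and $\dot q(t_0)$. The proof of Lemma \ref{gauss}, with the single mode $k=0$, shows
that $x(t)-q(t)$ is centred Gaussian in the state $\Psi(t)$, with variance
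$|e_0(t)|^2\le B(t)^2/m$. By \eqref{5.2},
\[
\|\dot\Psi+iV\Psi\|\le Ca\,(|q|B^3+B^4).
\]
So \eqref{2.4} and \eqref{4.9} give $\|U(t,s)\Psi(s)-\Psi(t)\|\le1/2$ for $s<t<0$, if $s$ is close
to zero. As in \eqref{5.5}, $\Psi(t_j)\to0$ weakly. Hence the scattering operator $S$ of
Lemma \ref{S} satisfies $\|SU(s)^*\Psi(s)\|\le1/2$. Since $S^*S$ is a projection,
$\ker S\ne\{0\}$. Repeating the proofs of Theorem \ref{main}(iii) and Theorem \ref{sharp},
we arrive at the following result.

\begin{theo}
If $C^M$ is quasi-analytic, then for every $0\le a\in C^M$ and $\lambda>0$ the Schr\"odinger
equation for \eqref{6.2} has unique weak solutions, and they are given by a unitary
propagator. If $C^M$ is not quasi-analytic, there is a compactly supported $0\le a\in C^M$
such that, for all $m,\lambda>0$, the equation has no unitary propagator and its evolution
operator has no self-adjoint extension.
\end{theo}

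\end{document}
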